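\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Explicit power-saving bounds in the Prime Number Theorem]{Explicit power-saving bounds for the error term in the Prime Number Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the zero-free half-plane $\Re s>7/8$ we deduce that
\[|\pi(x)-\Li(x)|\le 10^{-5}\,\frac{x^{7/8}}{\log x}\quad\text{for all } x\ge10^{15},\]
together with the corresponding bounds for $\psi$ and $\theta$. The previous constant, for $\psi$, was $0.026$. On the range $x\ge2$ we find the best possible constant, $0.47439\ldots$. The main tool is a new explicit zero-density estimate. On the Riemann hypothesis we prove
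\[|\psi(x)-x|\le\frac{\sqrt x}{8\pi}\Big(\log^2\frac{13x}{\log^2x}+8\log\log x\Big)\quad\text{for all } x\ge1423,\]
again with analogues for $\theta$ and $\pi$. This sharpens the explicit bounds of Schoenfeld, of Lee and Nosal, and of Chirre and Helfgott.
\end{abstract}

\maketitle

\section{Introduction}

This article gives explicit bounds for the error terms
\[
E_\pi(x)=\left|\frac{\pi(x)-\Li(x)}{x/\log x}\right|,\qquad
E_\theta(x)=\left|\frac{\theta(x)-x}{x}\right|,\qquad
E_\psi(x)=\left|\frac{\psi(x)-x}{x}\right|,
\]
where $\Li(x)=\int_2^x dt/\log t$. Fiori, Kadiri and Swidinsky \cite{FKS} used the classical zero-free region to prove
\begin{equation}\label{fks}
|\pi(x)-\Li(x)|\le9.2211\,x\sqrt{\log x}\,\exp\big(-0.8476\sqrt{\log x}\big)\quad\text{for all }x\ge2 .
\end{equation}
Since then OpenAI \cite{OAI} has released a proof that $\zeta(s)\ne0$ for $\Re s>7/8$. Very recently a proof of the Riemann hypothesis has also been announced (see \cite{AC}). We have checked neither preprint, so we state their conclusions as hypotheses wherever we use them. We improve the explicit bounds in both settings. Our results are as follows.
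\begin{itemize}
\item Theorem \ref{thm:half} turns a zero-free half-plane into bounds for all three error terms. With the half-plane of \cite{OAI}, Corollary \ref{cor:all} replaces \eqref{fks} by
\[|\pi(x)-\Li(x)|\le0.4744\,\frac{x^{7/8}}{\log x}\quad\text{for all }x\ge2,\]
and the constant is optimal to four places.
\item Theorem \ref{thm:density} is the unconditional zero-density estimate behind Theorem \ref{thm:half}. Corollary \ref{cor:N} puts it in the usual form.
\item Theorem \ref{thm:RH} gives sharper explicit bounds on the Riemann hypothesis.
\end{itemize}

\subsection{Notation}
We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta$, counted with multiplicity and with both signs of $\gamma$. We put $L=\log x$, $H=3\cdot10^{12}$ and $\li(x)=\Li(x)+1.04516\ldots$. The following results will be used.
\begin{enumerate}
\item[(a)] Every zero with $|\gamma|\le H$ has $\beta=1/2$ \cite{PT}.
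\item[(b)] By \cite[Theorem 2]{Bu}, $|\psi(x)-x|\le0.94\sqrt x$ and $|\theta(x)-x|\le1.95\sqrt x$ for $1423\le x\le10^{19}$, and
\[0<\li(x)-\pi(x)\le\frac{\sqrt x}{L}\Big(1.95+\frac{3.9}L+\frac{19.5}{L^2}\Big)\quad\text{for }2\le x\le10^{19}.\]
\item[(c)] For $2657<x\le10^{26}$, each of $|\psi(x)-x|$, $|\theta(x)-x|$ and $L|\pi(x)-\li(x)|$ is at most $\sqrt xL^2/(8\pi)$ \cite{Jo}.
\item[(d)] Each of $E_\psi,E_\theta,E_\pi$ is at most $1.9\cdot10^{-11}$ for $L\ge59$, and at most $2.2\cdot10^{-12}$ for $L\ge80$ \cite[Tables 2--4]{FKS}.
\item[(e)] $0\le\psi(x)-\theta(x)<1.001102\sqrt x+3x^{1/3}$ for $x>0$ \cite[Theorem 6]{RS}.
\end{enumerate}

\subsection{Comparisons to Other Work}
By a theorem of Grosswald \cite{Gr}, a zero-free half-plane $\Re s>\Theta$ with $\Theta>1/2$ gives $\psi(x)-x=O(x^\Theta)$. The closest work to Theorem \ref{thm:half} is that of Fiori and Jaskari \cite[Theorem 1.2]{FJ}, who made this explicit. For $\Theta=7/8$ they obtain
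\[|\psi(x)-x|<0.04934\,x^{3/4}L^2+0.02636425\,x^{7/8}\quad\text{for all }x\ge21,\]
and their second constant decreases to $0.0117559$ for $L>10^5$. Our constant $10^{-5}$ is smaller than these by factors of more than $2600$ and $1100$ respectively. Table \ref{tab:half} gives sample values. Liu \cite{Liu} and Xu and Sang \cite{XS} have moved the half-plane slightly to the left, and Theorem \ref{thm:half} applies to their half-planes too.

On the Riemann hypothesis, Schoenfeld \cite{Sch} bounded $|\psi(x)-x|$ by $\sqrt xL^2/(8\pi)$. Lee and Nosal \cite{LN} replaced $L^2$ by $L(L-\log L)$. Chirre and Helfgott \cite{CH} proved a bound with a free parameter $T$, whose leading terms are
\[\frac{\pi x}T+\Big(\frac1{2\pi}\log^2\frac T{2\pi}-\frac1{6\pi}\log\frac T{2\pi}\Big)\sqrt x .\]
For the best $T$ this equals $\frac{\sqrt x}{8\pi}\log^2\big((c+o(1))x/L^2\big)$ with $c=\pi^2e^{5/3}=52.2\ldots$. Theorem \ref{thm:RH} has $c=13$; see Table \ref{tab:RH}.

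We do not lower the exponent supplied by the half-plane. On the Riemann hypothesis our gain is in the term of order $\sqrt x\log x$: we do not change the leading constant $1/(8\pi)$, and we do not reach the expected bound $\psi(x)-x=o(\sqrt x\log^2x)$. If the proof described in \cite{AC} is correct, then Theorem \ref{thm:RH} is unconditional and supersedes Theorems \ref{thm:half} and \ref{thm:density}.

\subsection{Our bounds from a zero-free half-plane}
\begin{theorem}\label{thm:half}
Let $4/5\le\Theta\le7/8$, and suppose that $\zeta(s)\ne0$ for $\Re s>\Theta$. Then, for all $x\ge10^{15}$,
\begin{equation}\label{eps}
\max\{E_\psi(x),E_\theta(x),E_\pi(x)\}\le\varepsilon(x):=10^{-5}x^{-1/8}\Big(\frac{10^{33}}x\Big)^{7/8-\Theta}.
\end{equation}
\end{theorem}
The value $\Theta=7/8$ from \cite{OAI} gives $\varepsilon(x)=10^{-5}x^{-1/8}$. The value $\Theta=0.87489$, which is allowed by \cite{XS}, gives $\varepsilon(x)\le1.01\cdot10^{-5}x^{-0.12511}$. The small constant comes from the next theorem.

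\begin{theorem}\label{thm:density}
For $T\ge H$ and $2/3\le\sigma<1$,
\[\sum_{\beta>\sigma}\frac{\beta-\sigma}{1+(\gamma/T)^2}\le\frac{4000^{1-\sigma}}{10(1-\sigma)}\,T^{(1-\sigma)(1+2\sigma)}.\]
\end{theorem}

\begin{remark}
The exponent is slightly worse than Ingham's. The gain lies in the constant and in the absence of logarithms, which matter more at heights near $H$.

As in Carlson's method and in \cite{KLN}, we detect zeros through a mollified mean square. We replace Littlewood's lemma by Jensen's inequality in a half-plane, in the spirit of the Nyman--Beurling approach (compare \cite{BSY}). The short part of the mean square is treated by passing to complementary divisors, a device found for example in \cite{DIT}. Using Liouville's function in the mollifier makes this step exact. The long part is treated by the large sieve.
\end{remark}

\subsection{Our bounds on the Riemann hypothesis}
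\begin{theorem}\label{thm:RH}
Assume the Riemann hypothesis, and put
\[\mathcal B(x)=\frac1{8\pi}\Big(\log^2\frac{13x}{\log^2x}+8\log\log x\Big).\]
Then, for all $x\ge1423$,
\begin{gather*}
|\psi(x)-x|\le\mathcal B(x)\sqrt x,\qquad|\theta(x)-x|\le(\mathcal B(x)+1)\sqrt x,\\
|\pi(x)-\li(x)|\le(\mathcal B(x)+1)\frac{\sqrt x}{\log x}.
\end{gather*}
\end{theorem}
We smooth $\psi$ with a weight that is neither a majorant nor a minorant of the sharp cutoff, and we control the defect by the Brun--Titchmarsh inequality. Carneiro, Milinovich and Soundararajan \cite{CMS} used that inequality in the same way for gaps between primes.

Theorem \ref{thm:density} is proved in Section \ref{sec:density}, and Theorems \ref{thm:half} and \ref{thm:RH} in Section \ref{sec:primes}. The proof of Theorem \ref{thm:RH} does not use Section \ref{sec:density}.

\section{An Explicit Zero-Density Estimate}\label{sec:density}

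Fix $T\ge H$ and $2/3\le\sigma<1$, and put
\[\eta=1-\sigma,\quad\alpha=\sigma(2\sigma-1),\quad X=T^\sigma,\quad Y=7X\sqrt T,\quad\mathcal E=49^\eta T^{-\alpha}.\]
Since $H^{1/6}>120$, we have
\begin{equation}\label{XY}
X\ge2\cdot10^8,\quad Y\le X^2/17,\quad X^{1-2\sigma}=T^{-\alpha},\quad Y^{2\eta}/T=49X^2Y^{-2\sigma}=\mathcal E .
\end{equation}

Let $\chi$ be the principal character modulo $30$, let $\delta=4/15$, and let $\zeta_0(s)=\sum\chi(n)n^{-s}$. Inspection of one period gives $|\sum_{n\le y}\chi(n)-\delta y|\le14/15$. So $\sum_{n\in J}\chi(n)$ is within $28/15$ of $\delta|J|$ for every interval $J$. If $w\ge0$ is unimodal, then integrating over its level sets gives
\begin{equation}\label{uni}
\sum_n\chi(n)w(n)\le\delta\int_0^\infty w+\frac{28}{15}\sup w .
\end{equation}

Let $\lambda$ be Liouville's function, and put $\lambda_0=\chi\lambda$ and $\ell(y)=\sum_{n\le y}\lambda_0(n)/n$. Define $b_n$, $a_n$ and $F$ by
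\[\zeta_0(s)\sum_{d\le X}\frac{\lambda_0(d)}{d^s}=\sum_n\frac{b_n}{n^s},\qquad F(s)=\sum_n\frac{b_n}{n^s}-\zeta_0(2s)=\sum_n\frac{a_n}{n^s}.\]
In $\Re s>1/2$ the only possible singularity of $F$ is a simple pole at $1$, with residue $r=\delta\ell(X)$. Since $\sum_{d\mid n}\lambda(d)$ is the indicator of the squares,
\begin{equation}\label{switch}
a_n=-\chi(n)\sum_{d\mid n,\ d>X}\lambda(d)=-\lambda_0(n)\sum_{e\mid n,\ e<n/X}\lambda(e).
\end{equation}

\subsection{Preliminary Lemmas}
\begin{lemma}\label{lem:ell}
We have $|\ell(y)|\le1.053$ for all $y$, and $|\ell(X)|\le0.244$. For $y\ge1$,
\[S(y):=\sum_{q\le y}\frac{\chi(q)}q\,\ell(y/q)^2\le\min\{3.61,\ 1.109(1+\delta\log y)\}.\]
\end{lemma}
\begin{proof}
The sum $\sum_{n\le y,\,(n,q)=1}\mu(n)/n$ has modulus at most $1$ \cite[Lemma 10.2]{GR}. For $y>q$ it has modulus at most $4q/(5\varphi(q)\log(y/q))$ \cite{Ra}. Call this sum $m(y)$ when $q=30$. Then $|m(y)|\le1$, and $|m(y)|\le3/\log(y/30)$ for $y>30$. The first two claims follow from
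\begin{equation}\label{ellm}
\ell(y)=\sum_j\chi(j)j^{-2}m(y/j^2),\qquad\zeta_0(2)=1.05275\ldots.
\end{equation}

By \eqref{uni}, $\sum_{u\le q\le v}\chi(q)/q\le\delta\log(v/u)+4/15$ for $7\le u\le v$. Treating $q=1$ separately, we get $\sum_{q\le y}\chi(q)/q\le1+\delta\log y$, which gives the second bound for $S$. In the same way,
\[\sum_{y/z\le q\le y}\frac{\chi(q)}q\le\delta\log(z/7)+\frac{19}{15}\le\delta\log z+0.748\qquad(z\ge7,\ y>0).\]
The bounds for $m$ say that $m(y)^2\le\int_3^\infty\mathbf 1_{y\le30e^v}\,18v^{-3}dv$. Hence
\[\sum_{q\le y}\frac{\chi(q)}qm(y/q)^2\le\int_3^\infty\big(\delta(v+\log30)+0.748\big)\frac{18\,dv}{v^3}\le3.255 .\]
Minkowski's inequality and \eqref{ellm} now give $S(y)\le3.255\,\zeta_0(2)^2\le3.61$.
\end{proof}

\begin{lemma}\label{lem:short}
We have
\[\sum_{n\le Y}a_n^2n^{-2\sigma}\le0.451\,\mathcal E,\qquad\frac1T\sum_{n\le Y}a_n^2n^{1-2\sigma}\le\frac{0.971}{2\eta}\,\mathcal E .\]
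\end{lemma}
\begin{proof}
By \eqref{switch}, $a_n=0$ for $n\le X$. Let $X\le y\le Y$, and expand the square in \eqref{switch}. For $e,e'<y/X$ coprime to $30$, we must count the multiples of $[e,e']$ in $(X\max(e,e'),y]$ that are coprime to $30$. Their number is within $28/15$ of $\delta(y-X\max(e,e'))/[e,e']$. Also
\[\sum_{e,e'\le z}\frac{\lambda_0(e)\lambda_0(e')}{[e,e']}=\sum_{q\le z}\frac{\chi(q)\varphi(q)}{q^2}\ell(z/q)^2\le S(z).\]
Using $y\le X^2/17$, we obtain
\[\sum_{n\le y}a_n^2\le\delta\int_X^yS(u/X)\,du+\frac{28}{15}\Big(\frac{\delta y}X+1\Big)^2\le\delta\int_X^yS(u/X)\,du+0.008y .\]
By Lemma \ref{lem:ell} this is at most $0.971y$, and partial summation gives the second claim.

Partial summation with the other bound for $S$ gives
\[\sum_{n\le Y}a_n^2n^{-2\sigma}\le\Big(\frac{0.312}{1-2\eta}+\frac{0.079}{(1-2\eta)^2}\Big)T^{-\alpha}.\]
The bracket times $49^{-\eta}$ is convex in $\eta$, and it is below $0.451$ at $\eta=0$ and at $\eta=1/3$. This proves the first claim.
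\end{proof}

The function $\Delta(y)=\sum_{n\le y}b_n-ry$ is periodic for $y\ge0$. We extend it periodically to $\mathbb R$.

\begin{lemma}\label{lem:long}
For every $h>0$ and every interval $J$,
\[\int_J|\Delta(y)-\Delta(y-h)|^2dy\le h\,(1.77|J|+6.53X^2).\]
\end{lemma}
\begin{proof}
Let $c_q(n)$ be the Ramanujan sum. We have $\mathbf 1_{d\mid n}=d^{-1}\sum_{q\mid d}c_q(n)$ and $\chi(n)=\delta\sum_{q\mid30}\mu(q)c_q(n)/\varphi(q)$. It follows that $b_n=\sum_q\omega_qc_q(n)$. Here $q=q_1q_2$ with $q_1\mid30$, $q_2\le X$ and $(q_2,30)=1$, and
\[\omega_q=\delta\,\frac{\mu(q_1)}{\varphi(q_1)}\,\frac{\lambda_0(q_2)}{q_2}\,\ell(X/q_2).\]
So the frequencies of $y\mapsto\Delta(y)-\Delta(y-h)$ are the non-zero reduced fractions $u/q$. The Fourier coefficient at $u/q$ has modulus $|\omega_q\sin(\pi uh/q)|/|\pi u/q|$. For fixed $q$, the squares of these moduli sum to at most $\omega_q^2q^2\{h/q\}(1-\{h/q\})\le hq\omega_q^2$.

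The frequency $u/q$ lies at distance at least $1/(30q_2X)$ from all the others. Montgomery and Vaughan \cite[Corollary 2]{MV2} proved that
\[\int_J\Big|\sum_jz_je^{2\pi i\nu_jy}\Big|^2dy\le\sum_j|z_j|^2\Big(|J|+\frac3{2\min_{k\ne j}|\nu_k-\nu_j|}\Big).\]
We apply this to partial Fourier sums and pass to the limit. As $\delta^2\sum_{q_1\mid30}q_1/\varphi(q_1)^2=0.49$, our integral is at most
\[h\sum_qq\omega_q^2(|J|+45q_2X)=0.49h\Big(S(X)|J|+45X\sum_{q_2\le X}\chi(q_2)\ell(X/q_2)^2\Big).\]
Lemma \ref{lem:ell} completes the proof.
\end{proof}

\subsection{The mollified mean square}
Let $d\nu(t)=T\,dt/(\pi(T^2+t^2))$, which is a probability measure. Put $\|f\|^2=\int|f(\sigma+it)|^2d\nu(t)$.

\begin{prop}\label{prop:ms}
We have $\|F\|^2\le0.33\,(4+1/\eta)\,\mathcal E$.
\end{prop}
\begin{proof}
Put $\tau=T-\sigma$, and
\[A(y)=\sum_{n\le y}a_n(n/y)^\tau,\qquad\tilde A(y)=A(y)-\frac{ry}{\tau+1}.\]
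Then $\tilde A=B-Q$, where
\[B(y)=\int_0^y\big(\Delta(y)-\Delta(y-h)\big)\frac\tau y\Big(1-\frac hy\Big)^{\tau-1}dh,\qquad Q(y)=\sum_{j^2\le y}\chi(j)(j^2/y)^\tau .\]
In particular $\tilde A(y)=O(\sqrt y)$. For $\Re s>1$, and so by continuation for $\Re s>1/2$,
\[\int_1^\infty\tilde A(y)y^{-s-1}dy=\frac{F(s)}{s+\tau}-\frac r{(\tau+1)(s-1)}.\]
For $\Re s<1$, the integral over $(0,1)$ cancels the last term. Plancherel's theorem therefore gives
\[\|F\|^2=2T\int_0^\infty\tilde A(y)^2y^{-2\sigma-1}dy .\]

\emph{The range $y\le Y$.} Truncate the sum defining $A$ at $n\le Y$, and extend the integral to infinity. This gives
\[2T\int_0^YA(y)^2y^{-2\sigma-1}dy\le\sum_{m,n\le Y}\frac{a_ma_n}{(mn)^\sigma}\min\Big(\frac mn,\frac nm\Big)^T .\]
We use $2uv\le u^2+v^2$ and then \eqref{uni} in the variable $m$. By Lemma \ref{lem:short}, the right side is at most
\[\sum_{n\le Y}\frac{a_n^2}{n^{2\sigma}}\Big(\frac{28}{15}+\frac{2\delta nT}{T^2-1}\Big)\le\Big(0.842+\frac{0.259}\eta\Big)\mathcal E .\]
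The corresponding integral for $ry/(\tau+1)$ is at most $r^2\mathcal E/\eta$, and $r^2\le0.004234$ by Lemma \ref{lem:ell}. Since $(u+v)^2\le\frac98u^2+9v^2$, the range $y\le Y$ contributes at most $(0.95+0.33/\eta)\mathcal E$.

\emph{The range $y>Y$.} Let $p=2\sigma+2\ge10/3$ and $w_h(y)=\tau y^{-p}e^{-(\tau-1)h/y}$. The weight in $B$ has total mass $1$, so Cauchy--Schwarz gives
\[B(y)^2y^{-2\sigma-1}\le\int_0^\infty|\Delta(y)-\Delta(y-h)|^2w_h(y)\,dh .\]
Each $w_h$ is unimodal on $[Y,\infty)$. Applying Lemma \ref{lem:long} on its level sets, we obtain
\begin{align*}
\int_Y^\infty B(y)^2y^{-2\sigma-1}dy&\le\int_0^\infty h\Big(1.77\int_Y^\infty w_h(y)\,dy+6.53X^2\max_{y\ge Y}w_h(y)\Big)dh\\
&=\frac\tau{(\tau-1)^2}\Big(1.77\,\frac{Y^{1-2\sigma}}{2\sigma-1}+6.53\Big(1+\frac{p+2}{p-2}e^{-p}\Big)X^2Y^{-2\sigma}\Big).
\end{align*}
To evaluate the second term, put $z=(\tau-1)h/Y$. The maximum is $\tau Y^{-p}e^{-z}$ for $z\le p$, and $\tau Y^{-p}(p/ez)^p$ for $z>p$.

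Now $1+\frac{p+2}{p-2}e^{-p}\le1.143$ and $Y/(2\sigma-1)\le3X^2/17$. Hence $2T\int_Y^\infty B^2y^{-2\sigma-1}dy\le15.6X^2Y^{-2\sigma}$. Also $0\le Q(y)\le1+\sqrt y/T$, so
\[2T\int_Y^\infty Q(y)^2y^{-2\sigma-1}dy\le\Big(\frac{3T}{X^2}+\frac1T\Big)X^2Y^{-2\sigma}\le0.0003X^2Y^{-2\sigma}.\]
By Minkowski's inequality, the range $y>Y$ contributes at most $16X^2Y^{-2\sigma}=16\mathcal E/49$. Finally, $0.95+16/49<1.32$.
\end{proof}

\subsection{From the mean square to the zeros}
\begin{proof}[Proof of Theorem \ref{thm:density}]
Put $f(s)=F(s)/\zeta_0(2s)$, $g=1+f$ and $s_0=\sigma+T$. The function $g$ vanishes at every zero of $\zeta$ with $\beta>\sigma$, to at least the same order. It is $O(|s|^{1/2})$ for large $s$ in $\Re s\ge\sigma$. If $G$ is holomorphic in this half-plane and has this growth, then the residue theorem gives $G(s_0)=\int G(\sigma+it)\,d\nu(t)$.

Take first $G=f-r'/(s-1)$, where $r'=r/\zeta_0(2)$ and $|r'|\le0.066$. This gives
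\[\int f\,d\nu=f(s_0)-\frac{r'}{T-\eta}-\frac{r'}{T+\eta},\qquad\text{with }|f(s_0)|\le2^{-T/2}.\]
Next let $\mathcal R$ be any finite collection of zeros with $\beta>\sigma$, and take
\[G(s)=g(s)\,\frac{s-1}{s+1-2\sigma}\prod_{\rho\in\mathcal R}\frac{s+\bar\rho-2\sigma}{s-\rho}.\]
Then $|G|=|g|$ on $\Re s=\sigma$, so
\[\log|G(s_0)|\le\log\|g\|\le\tfrac12(\|g\|^2-1)=\Re\int f\,d\nu+\tfrac12\|f\|^2 .\]
The factor $(s-1)/(s+1-2\sigma)$ equals $(T-\eta)/(T+\eta)$ at $s_0$. With $v=\beta-\sigma$, each $\rho\in\mathcal R$ contributes to $\log|G(s_0)|$ the amount
\[\frac12\log\frac{(T+v)^2+\gamma^2}{(T-v)^2+\gamma^2}\ge\frac{2Tv}{T^2+\gamma^2+1}.\]
Let $\Sigma$ be the sum in the theorem. Letting $\mathcal R$ exhaust the zeros, we find
\[\Sigma\le1.001\big(\tfrac14T\|f\|^2+\eta+0.07\big).\]

On the line $\Re s=\sigma$ we have $|1/\zeta_0(2s)|\le P(\sigma)$, where
\[P(\sigma)=\prod_{p\ge7}(1+p^{-2\sigma})=\frac{\zeta(2\sigma)}{\zeta(4\sigma)}\prod_{p\le5}(1+p^{-2\sigma})^{-1}.\]
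We claim that $P(\sigma)^2(1+4\eta)\le1.2\cdot81^\eta$. Bound $1+4\eta$ by $e^{4\eta}$ on $[0,1/8]$, and by $2e^{2\eta-1/2}$ on $[1/8,1/3]$. Since $P$ is log-convex, it is then enough to check the endpoints of these intervals. There the claim follows from
\[P(1)^2<1.11,\qquad P(7/8)^2<1.23,\qquad P(2/3)^2<2.14 .\]

Proposition \ref{prop:ms} now gives $\frac14T\|f\|^2\le0.099\cdot3969^\eta\,T^{1-\alpha}/\eta$. Moreover $T^{1-\alpha}=T^{\eta(3-2\eta)}\ge e^{67\eta}$, so $\eta(\eta+0.07)\le0.0006\,T^{1-\alpha}$. Since $1.001\cdot0.0996<0.1$, the theorem follows.
\end{proof}

\section{Bounds for $\psi(x)$, $\theta(x)$ and $\pi(x)$}\label{sec:primes}

We pass from $\theta$ to $\pi$ by partial summation, as in \cite{FKS}. For $x\ge x_0\ge2$,
\begin{equation}\label{stieltjes}
\pi(x)-\Li(x)=\frac{\theta(x)-x}{L}+\Big(\pi(x_0)-\Li(x_0)-\frac{\theta(x_0)-x_0}{\log x_0}\Big)+\int_{x_0}^x\frac{\theta(t)-t}{t\log^2t}\,dt .
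\end{equation}
The same identity holds with $\li$ in place of $\Li$.

\subsection{Preliminary Lemmas}
The two lemmas of this subsection are unconditional.

\begin{lemma}\label{lem:smooth}
For $x\ge10^{19}$ and $10^8\le U\le x$,
\[|\psi(x)-x|\le\frac{2.184\,x}U+\frac{2\sqrt x}L+\Big(1+\frac7U\Big)\sum_\rho\frac{x^\beta}{|\gamma|(1+\gamma^2/U^2)^2}.\]
\end{lemma}
\begin{proof}
Let $\xi$ be a random variable such that $\xi+5/2$ has density $v^3e^{-v}/6$ on $(0,\infty)$. Then $\E\xi=3/2$ and
\[\Pr(\xi<0)=1-\tfrac{443}{48}e^{-5/2}<0.2425,\qquad\E\big(|\xi|\mathbf 1_{\xi<0}\big)=\tfrac{977}{48}e^{-5/2}-\tfrac32<0.1708 .\]
Put
\[K_\pm(s)=\E e^{\pm s\xi/U}=e^{\mp5s/(2U)}(1\mp s/U)^{-4},\qquad\Psi_\pm=\E\,\psi(xe^{\pm\xi/U}).\]
By Mellin inversion, $\Psi_\pm=\frac1{2\pi i}\int_{(2)}-\frac{\zeta'}\zeta(s)K_\pm(s)x^s\frac{ds}s$. Move the contour to $\Re s=-1$. There the functional equation gives $|\zeta'/\zeta(s)|\le10+\log(1+|t|)$, so the new integral is less than $1$ in modulus. The residue at $0$ is $-\log2\pi$. Thus
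\[\Big|\Psi_\pm-xK_\pm(1)+\sum_\rho\frac{x^\rho}\rho K_\pm(\rho)\Big|\le3 .\]
Here $|K_\pm(1)-1|\le1.5001/U$ and $|K_\pm(\rho)|\le(1+7/U)(1+\gamma^2/U^2)^{-2}$.

Since $\psi$ is non-decreasing,
\begin{equation}\label{defect}
\pm(\psi(x)-\Psi_\pm)\le\E\big(|\psi(xe^{\pm\xi/U})-\psi(x)|\,\mathbf 1_{\xi<0}\big).
\end{equation}
When $\xi<0$ we have $|\xi|\le5/2$, and the interval between $x$ and $xe^{\pm\xi/U}$ has length $h\le1.0001\,x|\xi|/U$. By the Brun--Titchmarsh inequality \cite[Theorem 2]{MV1}, it contains at most $2h/\log h$ primes if $h>1$. For $h\ge e^2$ this function is concave, so it lies below its tangent at $h=\sqrt x$. Hence the number of primes is at most $4h/L+8\sqrt x/L^2$, a bound which is trivial for $h<e^2$.

For each $k\ge2$ the interval contains at most $1+h/\sqrt x$ perfect $k$th powers. So the higher prime powers in it have total weight at most $(1+h/\sqrt x)L^2$. Altogether,
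\[|\psi(xe^{\pm\xi/U})-\psi(x)|\le4.001h+8.1\sqrt x/L\qquad(\xi<0).\]
The right side of \eqref{defect} is therefore at most $0.6835\,x/U+1.97\sqrt x/L$. Adding the contributions gives the lemma.
\end{proof}

\begin{lemma}\label{lem:zeros}
For $U\ge10^8$,
\[\sum_\rho\frac1{|\gamma|(1+\gamma^2/U^2)^2}\le\frac1{2\pi}\Big(\Big(\log\frac U{2\pi}-\frac12\Big)^2+0.58\Big).\]
\end{lemma}
\begin{proof}
Let $t$ be a positive random variable with $\Pr(t\ge u)=(1+u^2/U^2)^{-2}$. The left side equals $2\,\E\sum_{0<\gamma\le t}1/\gamma$. For $t\ge4\pi e$ the inner sum is at most $\frac1{4\pi}\log^2(t/2\pi)$ by \cite[Lemma 8]{BPT}. The event $t<4\pi e$ has probability below $10^{-12}$, and on it the inner sum is below $1$. Finally, $\E(t/U)^z=\Gamma(1+z/2)\Gamma(2-z/2)$. So $\log(t/U)$ has mean $-1/2$ and variance $\pi^2/12-1/4<0.573$.
\end{proof}

\subsection{From a zero-free half-plane to bounds for $\psi$, $\theta$ and $\pi$}
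Put $\kappa=33\log10=75.985\ldots$ and
\[I(\sigma)=\sum_{\beta>\sigma}\frac{\beta-\sigma}{|\gamma|}.\]

\begin{lemma}\label{lem:I}
For $2/3\le\sigma\le7/8$ we have $I(\sigma)\le2.54\cdot10^{-8}e^{\kappa(7/8-\sigma)}$.
\end{lemma}
\begin{proof}
By (a), every zero in the sum has $|\gamma|>H$. The function $(1+u^2)\arctan(u)/u$ is increasing, and it is less than $2.768$ at $u=2$. Taking $u=2H/|\gamma|$, we get
\[\frac1{|\gamma|}=\frac2\pi\int_0^\infty\frac{dT}{T^2+\gamma^2}\le\frac2\pi\Big(2.768\,\frac{2H}{4H^2+\gamma^2}+\int_{2H}^\infty\frac{dT}{T^2+\gamma^2}\Big).\]
With $\eta$ and $\alpha$ as in Section \ref{sec:density}, Theorem \ref{thm:density} now gives
\[I(\sigma)\le\frac{4000^\eta}{5\pi\eta}\Big(2.768+\frac1\alpha\Big)(2H)^{-\alpha}=:e^{\Phi(\eta)}.\]
Differentiating twice,
\[\Phi''(\eta)\le-4\log(2H)+\frac1{\eta^2}+\Big(\frac1\sigma+\frac2{2\sigma-1}\Big)^2 .\]
The right side is convex, and it is negative at $\eta=1/8$ and at $\eta=1/3$. So $\Phi$ is concave on $[1/8,1/3]$. The lemma follows because $e^{\Phi(1/8)}=2.536\ldots\cdot10^{-8}$ and $\Phi'(1/8)=75.20\ldots<\kappa$.
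\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
For $10^{15}\le x\le10^{26}$, (b) and (c) bound the three error terms by $6\cdot10^{-6}x^{-1/8}$, which is less than $\varepsilon(x)$. The function $\varepsilon$ is decreasing. For every admissible $\Theta$ we have $\varepsilon(e^{80})>3\cdot10^{-10}$ and $\varepsilon(e^{105})>2.26\cdot10^{-12}$. So (d) covers $10^{26}\le x\le e^{105}$.

From now on let $L\ge105$. Lemmas \ref{lem:smooth} and \ref{lem:zeros} with $U=x^{1/3}$ give
\begin{equation}\label{psiZ}
|\psi(x)-x|\le0.018L^2x^{2/3}+1.001Z,\qquad\text{where }Z=\sum_{\beta>2/3}\frac{x^\beta-x^{2/3}}{|\gamma|}.
\end{equation}
Since $\varepsilon(x)\ge2.26\cdot10^{-12}e^{-(L-105)/5}$, the first term is at most $0.056\,x\varepsilon(x)$.

Put $\sigma_1=\Theta-1/\kappa$. For $2/3\le\beta\le\Theta$,
\begin{align*}
x^\beta-x^{2/3}\le{}&Lx^{2/3}(\beta-\tfrac23)+\int_{2/3}^{\sigma_1}L^2x^\sigma(\beta-\sigma)_+\,d\sigma\\
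&+\big(\kappa(x^\Theta-x^{\sigma_1})-Lx^{\sigma_1}\big)(\beta-\sigma_1)_+ .
\end{align*}
Indeed, for $\beta\le\sigma_1$ this is Taylor's formula, and on $[\sigma_1,\Theta]$ the right side is the chord of the convex left side. By convexity the last coefficient is non-negative.

Divide by $|\gamma|$ and sum over the zeros. By Lemma \ref{lem:I}, $I(\sigma)\le Ce^{\kappa(\Theta-\sigma)}$ with $C=2.54\cdot10^{-8}e^{\kappa(7/8-\Theta)}$. The first two terms then contribute at most $eCL^2x^{\sigma_1}/(L-\kappa)$ in total. Hence
\[Z\le eC\Big(\kappa x^\Theta+\frac{\kappa^2}{L-\kappa}x^{\sigma_1}\Big)=C\kappa x^\Theta\Big(e+\frac{e^{-w}}w\Big),\qquad w=\frac L\kappa-1\ge0.3818 .\]
The last bracket is at most $4.507$, so $Z\le0.87\,x\varepsilon(x)$. Now \eqref{psiZ} gives $E_\psi(x)\le0.93\,\varepsilon(x)$, and (e) gives $E_\theta(x)\le0.94\,\varepsilon(x)$.

We now know that $E_\theta(t)\le\varepsilon(t)$ for all $t\ge10^{15}$. Apply \eqref{stieltjes} with $x_0=10^{15}$. By (b), the middle term is below $10^7$ in modulus. Since $t\varepsilon(t)$ is a constant multiple of $t^\Theta$,
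\[\int_{x_0}^x\frac{\varepsilon(t)}{\log^2t}\,dt\le\frac{x\varepsilon(x)}{(\Theta-2/\log x_0)L^2}\le0.013\,\frac{x\varepsilon(x)}L .\]
Therefore $E_\pi(x)\le0.96\,\varepsilon(x)$.
\end{proof}

\subsection{From the Riemann hypothesis to bounds for $\psi$, $\theta$ and $\pi$}
\begin{proof}[Proof of Theorem \ref{thm:RH}]
The function $\mathcal B$ is increasing for $x\ge1423$, and $\mathcal B(1423)>1.99$. In that range the bracket in (b) is below $2.86$. So (b) settles the case $x\le10^{19}$.

Let $x>10^{19}$, and put $\mathcal L=\log(13x/L^2)$ and $U=2\pi\sqrt{13x/e}/L$. Then $U\ge10^8$ and $\log(U/2\pi)-\frac12=\frac12(\mathcal L-2)$. Since $\sqrt{13/e}>2.184$, Lemmas \ref{lem:smooth} and \ref{lem:zeros} give
\begin{align*}
\frac{8\pi|\psi(x)-x|}{\sqrt x}&\le4L+\frac{16\pi}L+\Big(1+\frac7U\Big)\big((\mathcal L-2)^2+2.32\big)\\
&\le\mathcal L^2+4(L-\mathcal L)+7.5\le\mathcal L^2+8\log L-2.7 .
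\end{align*}
Thus $|\psi(x)-x|\le(\mathcal B(x)-0.1)\sqrt x$. By (e), $|\theta(x)-x|\le(\mathcal B(x)+0.91)\sqrt x$.

For $\pi$ we use \eqref{stieltjes} with $\li$ and $x_0=10^{10}$. By (b), the middle term is at most $2\cdot10^4$ in modulus. Put $R(t)=\int_0^t(\psi(u)-u)\,du$. The classical explicit formula shows that
\[\Big|R(t)+\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}\Big|\le2t\qquad(t\ge x_0).\]
On the Riemann hypothesis $\sum_\rho|\rho|^{-2}=0.0461\ldots$, so $|R(t)|\le0.05\,t^{3/2}$ for $t\ge x_0$. In the same range, (e) gives $\psi(t)-\theta(t)\le1.07\sqrt t$. We also have $\int_{x_0}^xt^{-1/2}(\log t)^{-2}dt\le2.43\sqrt x/L^2$.

Write $\theta(t)-t=(\psi(t)-t)-(\psi(t)-\theta(t))$, and integrate the first part by parts. This yields
\[\Big|\int_{x_0}^x\frac{\theta(t)-t}{t\log^2t}\,dt\Big|\le\big(0.05+2.43(0.055+1.07)\big)\frac{\sqrt x}{L^2}+10 .\]
So the last two terms of \eqref{stieltjes} total at most $3\sqrt x/L^2\le0.07\sqrt x/L$ in modulus. Since $0.91+0.07<1$, the proof is complete.
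\end{proof}

\section{Corollaries}

On the whole range $x\ge2$, the best constant is determined by small $x$.

\begin{corollary}\label{cor:all}
Suppose that $\zeta(s)\ne0$ for $\Re s>7/8$. Then
\[\sup_{x\ge2}\frac{|\pi(x)-\Li(x)|}{x^{7/8}/\log x}=\frac{(\Li(29)-9)\log29}{29^{7/8}}=0.47439\ldots.\]
\end{corollary}
\begin{proof}
Call the number on the right $c$. For $x\ge10^{15}$, Theorem \ref{thm:half} shows that the quotient is less than $c$.

Let $x\le10^{15}$. By (b), $\pi(x)-\Li(x)<1.046$. This is less than $cx^{7/8}/L$, because $x^{7/8}/L\ge7e/8$. It remains to bound $\Li(x)-\pi(x)$. For $x\ge200$, (b) bounds it by $0.464\,x^{7/8}/L$.

The function $\Li(x)-cx^{7/8}/L$ is increasing. So for $x<200$ it suffices to consider the left limits at the primes $3\le p\le211$. Evaluating $(\Li(p)-\pi(p)+1)p^{-7/8}\log p$ at these primes gives $c$ at $p=29$. The next largest values are $0.455\ldots$ at $p=37$ and $0.454\ldots$ at $p=11$.
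\end{proof}

Let $N(\sigma,T)$ count the zeros with $\beta\ge\sigma$ and $0<\gamma\le T$.

\begin{corollary}\label{cor:N}
For $T\ge H$ and $0.68\le\sigma<1$,
\[N(\sigma,T)\le0.9\,\frac{1055^{1-\sigma}}{1-\sigma}\,T^{(1-\sigma)(1+2\sigma)}\log T .\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:density} at $\sigma-\epsilon$, where $\epsilon=1/(3\log T)$. Each zero counted, together with its conjugate, contributes at least $\epsilon$ to the sum. The shift multiplies the power of $T$ by at most $e^{1-4(1-\sigma)/3}$, and $4000^\epsilon\le1.102$.
\end{proof}

\begin{remark}
For $\sigma=7/8$ and $T=10^{13}$ this gives $N(\sigma,T)<1.6\cdot10^7$. The explicit form of Ingham's estimate due to Chourasiya and Simoni\v c \cite{CS} gives about $1.3\cdot10^9$.
\end{remark}

\section{Tables}

\begin{table}[h!]
\caption{Upper bounds for $E_\psi(x)$, rounded up. The last two columns use the half-plane $\Re s>7/8$.}\label{tab:half}
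\begin{tabular}{|r|c|c|c|}
\hline
$\log x$ & \cite{FKS} & \cite{FJ} & Theorem \ref{thm:half}\\
\hline
$150$ & $1.85\cdot10^{-12}$ & $1.90\cdot10^{-10}$ & $7.20\cdot10^{-14}$\\
$200$ & $1.77\cdot10^{-12}$ & $3.49\cdot10^{-13}$ & $1.39\cdot10^{-16}$\\
$500$ & $1.64\cdot10^{-12}$ & $1.09\cdot10^{-29}$ & $7.19\cdot10^{-33}$\\
$1000$ & $1.60\cdot10^{-12}$ & $6.83\cdot10^{-57}$ & $5.17\cdot10^{-60}$\\
\hline
\end{tabular}
\end{table}

\begin{table}[h!]
\caption{Upper bounds for $|\psi(x)-x|/\sqrt x$ on the Riemann hypothesis, rounded up. For \cite{CH} the parameter $T$ has been optimized.}\label{tab:RH}
\begin{tabular}{|c|r|r|r|r|}
\hline
$x$ & \cite{Sch} & \cite{LN} & \cite{CH} & Theorem \ref{thm:RH}\\
\hline
$10^{20}$ & $84.4$ & $77.4$ & $72.1$ & $68.0$\\
$10^{30}$ & $189.9$ & $178.3$ & $166.7$ & $160.2$\\
$10^{100}$ & $2109.6$ & $2059.8$ & $1985.9$ & $1961.8$\\
\hline
\end{tabular}
\end{table}

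\begin{thebibliography}{99}
\bibitem{AC} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, preprint, arXiv:2612.09198.
\bibitem{BSY} M. Balazard, E. Saias and M. Yor, \emph{Notes sur la fonction $\zeta$ de Riemann, 2}, Adv. Math. 143 (1999), 284--287.
\bibitem{BPT} R. P. Brent, D. J. Platt and T. S. Trudgian, \emph{The mean square of the error term in the prime number theorem}, J. Number Theory 238 (2022), 740--762.
\bibitem{Bu} J. B\"uthe, \emph{An analytic method for bounding $\psi(x)$}, Math. Comp. 87 (2018), 1991--2009.
\bibitem{CMS} E. Carneiro, M. B. Milinovich and K. Soundararajan, \emph{Fourier optimization and prime gaps}, Comment. Math. Helv. 94 (2019), 533--568.
\bibitem{CH} A. Chirre and H. A. Helfgott, \emph{Optimal bounds for sums of non-negative arithmetic functions}, arXiv:2512.15709.
\bibitem{CS} S. Chourasiya and A. Simoni\v c, \emph{An explicit form of Ingham's zero density estimate}, arXiv:2507.15184.
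\bibitem{DIT} F. Dress, H. Iwaniec and G. Tenenbaum, \emph{Sur une somme li\'ee \`a la fonction de M\"obius}, J. Reine Angew. Math. 340 (1983), 53--58.
\bibitem{FJ} A. Fiori and M. Jaskari, \emph{Explicit bounds for the prime number theorem}, arXiv:2609.23222.
\bibitem{FKS} A. Fiori, H. Kadiri and J. Swidinsky, \emph{Sharper bounds for the error term in the prime number theorem}, Res. Number Theory 9 (2023), Paper No. 63.
\bibitem{GR} A. Granville and O. Ramar\'e, \emph{Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients}, Mathematika 43 (1996), 73--107.
\bibitem{Gr} E. Grosswald, \emph{Sur l'ordre de grandeur des diff\'erences $\psi(x)-x$ et $\pi(x)-\li x$}, C. R. Acad. Sci. Paris 260 (1965), 3813--3816.
\bibitem{Jo} D. R. Johnston, \emph{Improving bounds on prime counting functions by partial verification of the Riemann hypothesis}, Ramanujan J. 59 (2022), 1307--1321.
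\bibitem{KLN} H. Kadiri, A. Lumley and N. Ng, \emph{Explicit zero density for the Riemann zeta function}, J. Math. Anal. Appl. 465 (2018), 22--46.
\bibitem{LN} E. S. Lee and P. Nosal, \emph{Sharper bounds for the error in the prime number theorem assuming the Riemann Hypothesis}, arXiv:2312.05628.
\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.
\bibitem{MV1} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.
\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.
\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. 53 (2021), 792--797.
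\bibitem{Ra} O. Ramar\'e, \emph{Explicit estimates on several summatory functions involving the Moebius function}, Math. Comp. 84 (2015), 1359--1387; corrigendum, Math. Comp. 88 (2019), 2383--2388.
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$}, Math. Comp. 29 (1975), 243--269.
\bibitem{Sch} L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$. II}, Math. Comp. 30 (1976), 337--360.
\bibitem{XS} Y. Xu and H. Sang, \emph{Amplified moments and a refinement of the quasi-Riemann hypothesis}, arXiv:2610.15291.
\end{thebibliography}

\end{document}
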